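\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\biZar}{\mathrm{biZar}}
\newcommand{\gr}{\mathrm{graph}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tp}{^{\intercal}}

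\begin{document}

\title[Existential closedness for the universal abelian variety]{Existential closedness for the universal abelian variety over a real base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14K10, 03C60, 37A17}

\begin{abstract}
We prove that a free and broad algebraic variety meets the graph of the uniformization of the universal abelian variety, in every genus, provided that its projection to the space of period matrices is real and has a positive definite tangent vector. No dominance, reality or splitting assumption is made on the other coordinates. The intersection is Zariski dense outside one explicit case. As an application, we show that the corresponding algebraic flows are dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Ax--Schanuel theorem says that an algebraic variety cannot have too large an intersection with the graph of a uniformizing map. The \emph{existential closedness} problem asks whether the intersection is non-empty whenever dimensions allow. This paper treats that problem for the universal abelian variety. In classical terms, we solve systems of polynomial equations in a period matrix $z$, a vector $w$, and quotients of theta functions evaluated at $(z,w)$.

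Fix $g\ge1$ and put $N=g(g+1)/2$. Let $\fS$ be the space of complex symmetric $g\times g$ matrices and let $\fH_g\subseteq\fS$ be the Siegel upper half-space. Let $\A_g$ be the moduli space of principally polarized abelian varieties with a full level structure of fixed level at least $3$, and let $\pi\colon\fA_g\to\A_g$ be the universal family. We write
\[
\bu\colon\fH_g\times\C^g\to\fA_g
\]
for the uniformization. We call $y\in\fA_g$ \emph{generic} if $\pi(y)$ is Hodge generic and $y$ has infinite order in its fiber. The remaining points form a countable union of proper subvarieties.

Let $V$ be an irreducible closed subvariety of $\fS\times\C^g\times\fA_g$, with coordinates $(z,w,y)$. Denote by $W_0\subseteq\fS$ the Zariski closure of the image of $z$. We call it the \emph{base} of $V$.

\begin{defn}\label{DefnFreeBroad}
\begin{enumerate}
\item[(i)] $V$ is \textbf{broad} if $\dim V\ge N+g$ and the image of $V$ in $\fS\times\A_g$ has dimension at least $N$.
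\item[(ii)] $V$ is \textbf{free} if $y$ takes a generic value on $V$, the base contains a Hodge generic point of $\fH_g$, and no relation $w=zp+q$ with $p,q\in\Q^g$ holds identically on $V$.
\item[(iii)] The base is \textbf{real and positive} if it is defined over $\R$ and the set
\[
\cO=\{x\in W_0^{\mathrm{sm}}(\R): T_xW_0\text{ contains a positive definite real matrix}\}
\]
is non-empty.
\item[(iv)] $V$ is \textbf{exceptional} if $V=Z\times_{\A_g}\fA_g$ for a subvariety $Z\subseteq\fS\times\C^g\times\A_g$ of dimension $N$.
\end{enumerate}
\end{defn}

Conditions (i) and (ii) are the usual ones in this subject. The first says that neither the system nor its pure part is overdetermined. The second rules out special subvarieties. Condition (iii) holds for $W_0=\fS$, and more generally for every real affine subspace that meets $\fH_g$.

\begin{thm}[Existential closedness over a real base]\label{ThmMain}
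Let $V$ be free and broad, and assume that its base is real and positive. Then $V\cap\gr(\bu)\neq\emptyset$.

If $V$ is not exceptional, then $V\cap\gr(\bu)$ is Zariski dense in $V$. More precisely, there is a dense Zariski open $V^\circ\subseteq V$ such that every point of $V^\circ$ over $\cO$ is a limit of points of $V\cap\gr(\bu)$.
\end{thm}

We do not know how to remove the hypothesis on the base, and the problem for an arbitrary complex base is left open.

The problem originates in Zilber's work on exponentiation \cite{Zilber}. For varieties that dominate the Lie algebra it was solved by Brownawell--Masser \cite{BM} for tori and by Aslanyan--Kirby--Mantova \cite{AKM} for abelian varieties. Gallinaro \cite{Gallinaro} treated products of a linear space with a subvariety of an abelian variety. The modular version was formulated by Aslanyan--Kirby \cite{AK}. Its dominant case is due to Eterovi\'c--Herrero \cite{EH}, and Aslanyan \cite{Aslanyan} has recently proved it in full for $j$ on $\C\setminus\R$. For pure Shimura varieties, Eterovi\'c--Zhao \cite{EZ} treated varieties that dominate the uniformizing space, as well as certain products. In these results either the abelian variety is fixed or only its moduli occur. In Theorem~\ref{ThmMain} the moduli and the point vary together, and arbitrary equations may link them.

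\subsection*{The dominant case}
If no equation involves $z$ alone, Zariski density holds without exception. This is proved in \S\ref{SectionDominant}.

\begin{thm}\label{ThmDominant}
Let $g\ge2$. Suppose that $V$ is free, dominates $\fS$, and has dimension at least $N+g$. Then $V\cap\gr(\bu)$ is Zariski dense in $V$.
\end{thm}

Here $V$ need not dominate the uniformizing space $\fS\times\C^g$. For example, let $w_0\in\C^g\setminus\Q^g$ and let $Y\subseteq\fA_g$ be irreducible, of dimension at least $g$, with a generic point. Then the points of $Y$ of the form $\bu(z,w_0)$ are Zariski dense in $Y$.

\subsection*{Application to algebraic flows}
Applying Theorem~\ref{ThmMain} to $V=W\times Y$ gives the following mixed analogue of the density theorem for real varieties in \cite{Aslanyan}.

\begin{cor}
Let $W\subseteq\fS\times\C^g$ and $Y\subseteq\fA_g$ be irreducible closed subvarieties such that $W\times Y$ is free, broad and not exceptional, with real and positive base. Then $\bu\big(W\cap(\fH_g\times\C^g)\big)\cap Y$ is dense in $Y$ in the usual topology. In particular, $\bu\big(W\cap(\fH_g\times\C^g)\big)$ is dense in $\fA_g$ whenever $W\times\fA_g$ is free with real and positive base.
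\end{cor}

\subsection*{Outline of the paper}
In \S\ref{SectionUniv} we fix notation and state Gao's mixed Ax--Schanuel theorem \cite{GaoAS} in the form we need. In \S\ref{SectionOrbits} we use Ratner's theorem to construct modular transformations that contract $\fH_g$ to a real point of the base. In \S\ref{SectionSetup} we transform the equations accordingly and solve their pure part. The plan of approaching a real point along a horocycle and passing to limit equations follows Aslanyan \cite{Aslanyan}. Our use of affine lattices is close to that of Elkies--McMullen \cite{EM}.

The mixed case has a further difficulty. The transformations multiply $w$ by a factor $t\to\infty$, so the equations in the fiber have no limit. In Betti coordinates they read
\[
tB+B'-\beta+o(1)\in\Z^{2g},
\]
and when $w$ is not real we have no control of $tB$ modulo $\Z^{2g}$. In \S\ref{SectionLimitBetti} we show that the tangent space to the image of $B$, if non-zero, is dense in the torus. This makes such control unnecessary. In \S\ref{SectionTransversality} we show that $B'-\beta$, restricted to a fiber of $B$, supplies all the missing directions. That step extends the argument by which Gao \cite[\S9]{GaoAS} deduces the rank of a Betti map from Ax--Schanuel. Theorem~\ref{ThmMain} is proved in \S\ref{SectionEnd}.

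\section{Universal abelian variety}\label{SectionUniv}

\subsection{Uniformization and Betti coordinates}
Let $G=\Sp_{2g}(\R)$ and let $\Gamma\subseteq\Sp_{2g}(\Z)$ be the principal congruence subgroup with $\A_g=\Gamma\backslash\fH_g$. For $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ put $j(h,\tau)=c\tau+d$. The fiber of $\fA_g$ at $\tau$ is $A_\tau=\C^g/(\tau\Z^g+\Z^g)$, and
\[
\bu(\gamma\tau,w)=\bu(\tau,j(\gamma,\tau)\tp w)\qquad(\gamma\in\Gamma).
\]
For a row vector $\theta=(p\tp,q\tp)\in\C^{2g}$ write $\iota_\tau(\theta)=\tau p+q$. The \emph{Betti coordinates} $\beta(\tau,\zeta)\in\R^{2g}$ of $(\tau,\zeta)\in\fH_g\times\C^g$ are defined by $\iota_\tau\beta(\tau,\zeta)=\zeta$. A direct computation gives
\begin{equation}\label{EqEquivariance}
\beta(\tau,j(h,\tau)\tp\zeta)=\beta(h\tau,\zeta)\,h\qquad(h\in G).
\end{equation}
If $\beta(\tau,\zeta)=(p\tp,q\tp)$, then
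\begin{equation}\label{EqDerivative}
\iota_\tau(d\beta)=d\zeta-d\tau\cdot p .
\end{equation}
When $\tau$ and $\zeta$ are holomorphic functions on a complex manifold, the right side of \eqref{EqDerivative} is $\C$-linear. So $\beta$ has even rank, and its level sets $\{\zeta=\iota_\tau(\theta)\}$ are complex analytic.

\subsection{The Ax--Schanuel theorem}
\begin{thm}[{Gao \cite[Theorem~1.1]{GaoAS}}]\label{ThmAS}
Let $\mathcal Z$ be an irreducible complex analytic subvariety of $\gr(\bu)$. Let $Z^{\biZar}$ be the smallest bi-algebraic subvariety of $\fA_g$ containing its image. Then
\[
\dim\mathcal Z^{\Zar}\ge\dim\mathcal Z+\dim Z^{\biZar}.
\]
\end{thm}

The inequality also holds for germs, as one sees by passing to a component of $\mathcal Z^{\Zar}\cap\gr(\bu)$. The bi-algebraic subvarieties are the weakly special ones. Each lies over a weakly special subvariety of $\A_g$ and, after a finite base change, is a translate of an abelian subscheme by a torsion section and a constant section \cite[\S3.3]{GaoAS}.

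For holomorphic functions on an irreducible germ $C$, we write $\td_C(\cdots)$ for the transcendence degree over $\C$ of the field they generate. A map to an algebraic variety stands for its local coordinates. Below, $y=\bu(\tau,\zeta)$, and $s$ is the image of $\tau$ in $\A_g$.

\begin{lemma}\label{LemmaAS}
Let $C\subseteq\fH_g\times\C^g$ be an irreducible germ of positive dimension at a point where $y$ is generic.
\begin{enumerate}
\item[(a)] If $\tau$ is non-constant on $C$, then $\td_C(\tau,\zeta,y)\ge\dim C+N+g$.
\item[(b)] If $\tau$ is constant on $C$, then $\td_C(\zeta,y)\ge\dim C+g$.
\end{enumerate}
Let instead $C\subseteq\fH_g$ be an irreducible germ of positive dimension at a Hodge generic point.
\begin{enumerate}
\item[(c)] We have $\td_C(\tau,s)\ge\dim C+N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\mathrm{PGSp}_{2g}$ is simple. So a weakly special subvariety of $\A_g$ through a Hodge generic point is either that point or $\A_g$. A Hodge generic abelian variety is simple, and the universal family has no constant part. Hence the only positive dimensional bi-algebraic subvarieties through a generic point are its fiber and $\fA_g$. This gives (a) and (b). For (c), apply Theorem~\ref{ThmAS} to $C\times\{0\}$.
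\end{proof}

Parts (b) and (c) are earlier theorems of Ax \cite{Ax} and Mok--Pila--Tsimerman \cite{MPT}.

\section{Density of a unipotent orbit}\label{SectionOrbits}

For symmetric matrices $x$ and $R$ put
\[
\sigma_x=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad \nu(R)=\begin{pmatrix}1&R\\0&1\end{pmatrix}.
\]
When $x$ and $R$ are real, we have
\begin{equation}\label{EqSigmaNu}
\sigma_x\nu(R)\tau=x-(\tau+R)^{-1},\qquad j(\sigma_x\nu(R),\tau)=\tau+R.
\end{equation}

\begin{prop}\label{PropOrbit}
Let $x,S\in\fS$ be real, with $S$ positive definite. Assume that the $\Q$-Zariski closure of $x$ in $\fS$ contains a Hodge generic point of $\fH_g$. Let $\xi=(f\tp,f'^{\,\intercal})\in\R^{2g}$ with $f\notin x\Q^g+\Q^g$. Then for all $h\in G$ and $\theta\in\R^{2g}$ there are $t_n\to+\infty$ and $h_n\to h$ such that
\[
\sigma_x\nu(t_nS)h_n\in\Gamma\qquad\text{and}\qquad\xi\,\nu(t_nS)h_n\to\theta\ \text{ in }\R^{2g}/\Z^{2g}.
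\]
\end{prop}

\begin{proof}
Let $\mathbf P=\Sp_{2g}\ltimes\mathbb G_a^{2g}$, with law $(h,v)(h',v')=(hh',vh'+v')$. It acts on row vectors on the right by affine maps. Put $\Delta=\Gamma\ltimes\Z^{2g}$ and $\kappa=(\sigma_x,\xi)$. Let $\mathbf H$ be the smallest $\Q$-subgroup of $\mathbf P$ containing all the elements
\[
U_t=\kappa\,(\nu(tS),0)\,\kappa^{-1}\qquad(t\in\R).
\]
By Ratner's theorem \cite{Ratner}, the orbit $\{\Delta U_t\}_{t\ge0}$ is equidistributed in a closed homogeneous subspace of $\Delta\backslash\mathbf P(\R)$. By \cite[Proposition~3.2]{Shah}, that subspace is the orbit of $\mathbf H(\R)^\circ$. We show that $\mathbf H=\mathbf P$.

\smallskip
\noindent\emph{Step I: the image $\mathbf H_0$ of $\mathbf H$ in $\Sp_{2g}$ is $\Sp_{2g}$.}
By minimality, $\mathbf H_0$ has no non-trivial $\Q$-character. By Chevalley's theorem it is therefore the stabilizer of a rational vector $v$ in a $\Q$-representation $F$ of $\Sp_{2g}$. Let $F^{\ge0}$ be the sum of the non-negative weight spaces for the cocharacter $\mu(\lambda)=\mathrm{diag}(\lambda1_g,\lambda^{-1}1_g)$.

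Since $S$ is invertible, $\log\nu(S)$ is the raising element of an $\mathfrak{sl}_2$-triple with neutral element $d\mu(1)$. It kills $\sigma_x^{-1}v$, so $\sigma_x^{-1}v\in F^{\ge0}$. This is a Zariski closed condition on $x$, defined over $\Q$. It therefore holds at some Hodge generic $z\in\fH_g$, and also at $\bar z$.

Let $\mu_z$ be the cocharacter acting by $\lambda$ on the column span of $\binom z1$ and by $\lambda^{-1}$ on the conjugate Lagrangian. Then $\sigma_zF^{\ge0}$ is the sum of the non-negative weight spaces of $\mu_z$, and $\sigma_{\bar z}F^{\ge0}$ is the sum of the non-positive ones. So $\mu_z$ fixes $v$. The smallest $\Q$-group containing the image of $\mu_z$ is the Hodge group of $z$, which is $\Sp_{2g}$. Hence $\mathbf H_0=\Sp_{2g}$.

\smallskip
\noindent\emph{Step II: the translations.}
By Step I, $\mathbf H\cap\mathbb G_a^{2g}$ is stable under $\Sp_{2g}$, so it is trivial or everything. Suppose it is trivial. Then $\mathbf H$ is semisimple, and its affine action fixes a rational point $v_0=(p\tp,q\tp)$. So every $\nu(tS)$ fixes $v_0\sigma_x+\xi$. The first $g$ coordinates of this vector must then vanish, that is, $xp+q+f=0$. This contradicts the hypothesis on $f$.

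\smallskip
Thus $\{\Delta\kappa(\nu(tS),0):t\ge T\}$ is dense for every $T$. We can therefore find $t_n\to+\infty$ and $(h_n,\theta_n)\to(h,\theta)$ such that
\[
\kappa\,(\nu(t_nS),0)\,(h_n,-\theta_n)=\big(\sigma_x\nu(t_nS)h_n,\ \xi\nu(t_nS)h_n-\theta_n\big)\in\Delta.\qedhere
\]
\end{proof}

A vector $f$ as in the statement always exists. So the assertion $\sigma_x\nu(t_nS)h_n\in\Gamma$ may be used without reference to $\xi$.

\section{Setting up the equations}\label{SectionSetup}

Until the end of \S\ref{SectionEnd}, $V$ is as in Theorem~\ref{ThmMain}. Put $e=N-\dim W_0$ and $s=\pi(y)$.

\subsection{Choice of a base point}\label{SubsectionBasePoint}
Fix a dense Zariski open $V^\circ\subseteq V$ which is smooth over $W_0^{\mathrm{sm}}$ and on which the maps $(z,s)$ and $(z,w,s)$ have constant rank. Let $V_\cO$ be the set of points of $V^\circ$ over $\cO$. Every non-empty open subset of $\cO$ is Zariski dense in $W_0$. Hence $V_\cO$ is a non-empty real analytic manifold, and each proper subvariety of $V$ meets it in a nowhere dense set.

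By freeness and Baire's theorem, the points $P_0\in V_\cO$ with the following properties are dense in $V_\cO$. We write $x=z(P_0)$.
\begin{enumerate}
\item[(P1)] Every $\Q$-subvariety of $\fS$ containing $x$ contains $W_0$.
\item[(P2)] The point $y(P_0)$ is generic, and $w(P_0)\notin x\Q^g+\Q^g$.
\item[(P3)] Either $\im w(P_0)\ne0$, or $\im w$ vanishes on a neighborhood of $P_0$ in $V_\cO$.
\end{enumerate}
Fix such a point, and fix a positive definite $S$ with $S^{-1}\in T_xW_0$. By (P1) and freeness, Proposition~\ref{PropOrbit} applies to $x$ and $S$.

Let $X$ be the connected component through $P_0$ of the fiber of $V^\circ$ over $x$. Let $k$ be the rank of $s$ on $X$. Broadness says that
\begin{equation}\label{EqBroad}
\dim X\ge e+g,\qquad k\ge e.
\end{equation}
On the universal cover $\tilde X$ of $X$ choose holomorphic functions $\tau,\zeta$ with $y=\bu(\tau,\zeta)$. When working locally we identify $\tilde X$ with $X$, and we extend $\tau,\zeta$ to a neighborhood in $V^\circ$. We abbreviate $\beta(\tau,\zeta)$ to $\beta$.

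\subsection{A deformation of the system}
Choose real polynomials $\Phi=(\Phi_1,\dots,\Phi_e)$ that define $W_0$ near $x$ and have independent differentials there. Choose a linear map $\lambda\colon\fS\to\C^{N-e}$ that is a chart of $W_0$ at $x$. For $h\in G$ and small $\varepsilon$ put
\[
z_{\varepsilon,h}(\tau)=x-\varepsilon(S+\varepsilon\, h\tau)^{-1}=x-\varepsilon S^{-1}+\varepsilon^2S^{-1}(h\tau)S^{-1}+O(\varepsilon^3).
\]
Since $d\Phi_x(S^{-1})=0$, the function $\varepsilon^{-2}\Phi(z_{\varepsilon,h}(\tau))$ is regular at $\varepsilon=0$. Its value there is $L(h\tau)$, where
\[
L(\tau')=d\Phi_x(S^{-1}\tau'S^{-1})+\tfrac12d^2\Phi_x(S^{-1},S^{-1}).
\]
The map $L\colon\fS\to\C^e$ is affine and surjective, it has real coefficients, and its linear part kills $S$. So $\{L=0\}\cap\fH_g$ is non-empty and convex.

Define
\begin{align*}
\Psi_1&=\big(\lambda(z-z_{\varepsilon,h}(\tau)),\ \varepsilon^{-2}\Phi(z_{\varepsilon,h}(\tau))\big)\in\C^N,\\
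B_{\varepsilon,h}&=\beta\big(h\tau,(S+\varepsilon\, h\tau)w\big)\,h\in\R^{2g}.
\end{align*}
For small $\varepsilon\ne0$ and $z\in W_0$ near $x$, the equation $\Psi_1=0$ is equivalent to $z=z_{\varepsilon,h}(\tau)$. For $\varepsilon=0$ it says that $z=x$ and $L(h\tau)=0$.

\begin{lemma}\label{LemmaCriterion}
Let $t=1/\varepsilon$ be large and suppose that $\gamma=\sigma_x\nu(tS)h\in\Gamma$. A point of $V^\circ$ near $X$ at which
\[
\Psi_1=0\qquad\text{and}\qquad tB_{\varepsilon,h}-\beta\in\Z^{2g}
\]
lies on $\gr(\bu)$.
\end{lemma}

\begin{proof}
By \eqref{EqSigmaNu}, the first equation gives $z=\gamma\tau$. By \eqref{EqEquivariance} and \eqref{EqSigmaNu},
\[
\beta(\tau,j(\gamma,\tau)\tp w)=\beta(z,w)\gamma=\beta\big(h\tau,(h\tau+tS)w\big)h=tB_{\varepsilon,h}.
\]
So the second equation gives $\bu(z,w)=\bu(\tau,\zeta)=y$.
\end{proof}

\subsection{The pure part}
Consider
\[
\cI=\{(P,h)\in\tilde X\times G: L(h\tau(P))=0\}.
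\]
The map $(P,h)\mapsto(P,h\tau(P))$ makes $\cI$ a fiber bundle over $\tilde X\times(\{L=0\}\cap\fH_g)$ with fiber $\mathrm U(g)$. So $\cI$ is a connected real analytic manifold, and $\cI\to\tilde X$ is open and surjective. Let $\cI^{\mathrm{reg}}$ be the set of $(P,h)\in\cI$ such that $L(h\tau)\colon\tilde X\to\C^e$ is a submersion at $P$.

\begin{lemma}\label{LemmaPure}
The set $\cI^{\mathrm{reg}}$ is open and dense in $\cI$.
\end{lemma}

\begin{proof}
Its complement is real analytic, so it suffices to show that it is non-empty. We may assume $e>0$. Choose $h$ with $(P_0,h)\in\cI$. The image under $\tau$ of a small neighborhood of $P_0$ in $X$ is a manifold $\Sigma$ of dimension $k$. Let $C$ be a local component of $\Sigma\cap\{L(h\tau)=0\}$ at $\tau(P_0)$. If $\dim C>0$, then Lemma~\ref{LemmaAS}(c) gives
\[
\dim C+N\le(N-e)+k.
\]
Together with \eqref{EqBroad}, this shows that $\dim C\le k-e$ in every case.

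So $L(h\tau)$ has an isolated zero on some $e$-dimensional slice of $\Sigma$. By Rouch\'e's theorem, $L(h'\tau)$ has a zero for all $h'$ near $h$. The map $(P,h')\mapsto L(h'\tau(P))$ is a submersion. By Sard's theorem, $0$ is therefore a regular value of $L(h'\tau)$ for almost every $h'$.
\end{proof}

Let $(P,h)\in\cI^{\mathrm{reg}}$. For $(\varepsilon,h')$ near $(0,h)$, the equation $\Psi_1=0$ defines a complex submanifold $M_{\varepsilon,h'}$ of $V^\circ$ near $P$. These manifolds form an analytic family by the implicit function theorem. Put $M_h=M_{0,h}\subseteq X$. By \eqref{EqBroad},
\begin{equation}\label{EqDimM}
\dim M_h=\dim V-N\ge g.
\end{equation}

\section{The limit Betti map}\label{SectionLimitBetti}

For $(P,h)\in\cI^{\mathrm{reg}}$ consider the map $B_{0,h}=\beta(h\tau,Sw)h$, and put
\[
E(P,h)=dB_{0,h}(T_PM_h)\subseteq\R^{2g}.
\]
Let $2r$ be the largest dimension of these spaces. By analyticity it is attained on a dense open subset of $\cI$.

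\begin{prop}\label{PropIrrational}
If $r>0$, then $E(P,h)+\Z^{2g}$ is dense in $\R^{2g}$ for all $(P,h)$ outside a meagre subset of $\cI$.
\end{prop}

\begin{proof}
By Kronecker's theorem, it is enough to show that no non-zero linear form $\eta$ vanishes on $E(P,h)$ for an open set of $(P,h)$. On $\cI^{\mathrm{reg}}$, this vanishing is equivalent to
\[
d(\eta\circ B_{0,h})\wedge\bigwedge_{i=1}^e dL_i(h\tau)\wedge d\overline{L_i(h\tau)}=0,
\]
the differentials being taken along $\tilde X$. This equation is real analytic on all of $\cI$. If it holds on an open set, it holds everywhere. So we must show that the span $E_*$ of all the $E(P,h)$ is $\R^{2g}$. Since $E_*\ne0$, it suffices to find a group that preserves $E_*$ and acts irreducibly on $\R^{2g}$.

Suppose $k>0$. Let $\delta$ be a deck transformation of $\tilde X$, and let $\gamma\in\Gamma$ satisfy $\tau\circ\delta=\gamma\tau$. Then $(P,h)\mapsto(\delta P,h\gamma^{-1})$ preserves $\cI^{\mathrm{reg}}$, and
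\[
E(\delta P,h\gamma^{-1})=E(P,h)\gamma^{-1}.
\]
The map $X\to\A_g$ is non-constant and has Hodge generic image. Its connected algebraic monodromy group is thus non-trivial, and it is normal in $\Sp_{2g}$ by \cite[\S5, Theorem~1]{Andre}. So the elements $\gamma$ are Zariski dense in $\Sp_{2g}$ and act irreducibly.

If $k=0$, then $\tau$ is constant on $\tilde X$. The same formula holds with $\delta=\mathrm{id}$ and $\gamma$ in the stabilizer of $\tau$ in $G$. This stabilizer is a conjugate of $\mathrm U(g)$, which is irreducible on $\R^{2g}$.
\end{proof}

\begin{prop}\label{PropRankZero}
If $r=0$ and $\im w(P_0)\ne0$, then $V$ is exceptional.
\end{prop}

\begin{proof}
Let $(P,h)\in\cI^{\mathrm{reg}}$ and write $\beta(h\tau,Sw)=(p\tp,q\tp)$. By \eqref{EqDerivative}, the hypothesis $r=0$ means that
\[
S\,dw-d(h\tau)\,p=0\quad\text{on }T_PM_h.
\]
Replace $h$ by $\rho h$, where $\rho\in G$ is the geodesic symmetry of $\fH_g$ at $h\tau(P)$. At $P$ this changes the sign of $d(h\tau)$, and it changes neither $p$ nor $T_PM_h$. So $dw$ vanishes on $T_PM_h$. This holds at all points of $\cI^{\mathrm{reg}}$. Hence $w$, $p$, $q$ and $(h\tau)p=Sw-q$ are constant on each $M_h$.

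Now choose $(P,h)$ with $y(P)$ generic and $\im w(P)\neq0$. Then $p\ne0$. The manifold $\tau(M_h)$ has dimension $k-e$. Its image under $h$ lies in an affine space
\[
\{\tau'\in\fS: L(\tau')=0,\ \tau'p=\text{const}\}.
\]
This space has dimension at most $N-e-1$, because $S$ is parallel to $\{L=0\}$ and $Sp\ne0$. If $k>e$, then Lemma~\ref{LemmaAS}(c) gives $(k-e)+N\le(N-e-1)+k$, which is false.

So $k=e$, and $(z,w,s)$ is constant on $M_h$. By \eqref{EqDimM}, $M_h$ is then open in a fiber of $\pi$ and $\dim V=N+g$. The map $(z,w,s)$ has constant rank on $V^\circ$, so its general fibers have dimension $g$. Thus $V$ is exceptional.
\end{proof}

We call $(P,h)\in\cI^{\mathrm{reg}}$ \emph{good} if $y(P)$ is generic, $\dim E(P,h)=2r$, and, when $r>0$, the group $E(P,h)+\Z^{2g}$ is dense. By Baire's theorem there are good pairs with $P$ arbitrarily close to $P_0$.

\section{Transversality along the fibers}\label{SectionTransversality}

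Fix a good pair $(P,h)$ and put $E=E(P,h)$. Near $P$ the map $B_{0,h}$ has constant rank $2r$ on $M_h$. Let $K$ be a small connected piece of its fiber through $P$. It is a complex manifold, and
\begin{equation}\label{EqDimK}
\dim K=\dim V-N-r\ge g-r.
\end{equation}
By the constant rank theorem, $E(Q,h)=E$ for every $Q\in K$.

For $Q\in K$ choose a smooth path $Q_\varepsilon\in M_{\varepsilon,h}$ with $Q_0=Q$, where $\varepsilon$ is real. Put
\[
B'(Q)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}B_{\varepsilon,h}(Q_\varepsilon)\in\R^{2g}/E .
\]
The velocities of two such paths differ by an element of $T_QM_h$, so $B'$ is well defined. It is real analytic.

\begin{prop}\label{PropTransversality}
The map $B'-\beta\colon K\to\R^{2g}/E$ is a submersion on a dense open subset of $K$.
\end{prop}

\begin{proof}
We show that the level sets are complex analytic and cut out by algebraic equations in $(Q,\tau,\zeta)$, and then apply Lemma~\ref{LemmaAS}.

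\smallskip
\noindent\emph{Step I: equations for the level sets.}
Let $\theta$ be the constant value of $\beta(h\tau,Sw)$ on $K$. Put
\[
\Psi=(\Psi_1,\Psi_2),\qquad\Psi_2=(S+\varepsilon\, h\tau)w-\iota_{h\tau}(\theta).
\]
If $\tau$ is regarded as an independent variable, $\Psi$ is a rational function of $(Q,\tau,\varepsilon)\in V^\circ\times\fS\times\C$. It is regular at the points we consider.

For $Q\in K$, let $I_Q\subseteq\C^N\times\C^g$ be the image of $T_QV^\circ$ under the differential of $Q\mapsto\Psi(Q,\tau(Q),0)$. The component $\Psi_1$ is a submersion whose differential has kernel $T_QM_h$. On that kernel, \eqref{EqDerivative} shows that $d\Psi_2$ has image $\iota_{h\tau}(Eh^{-1})$. So the spaces $I_Q$ form a holomorphic subbundle of rank $N+r$ over $K$, and
\begin{equation}\label{EqIQ}
I_Q\cap(0\times\C^g)=0\times\iota_{h\tau}(Eh^{-1}).
\end{equation}

Along a path $Q_\varepsilon$ we have
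\[
\Psi=\big(0,\ \iota_{h\tau}(B_{\varepsilon,h}(Q_\varepsilon)h^{-1}-\theta)\big).
\]
Differentiating at $\varepsilon=0$ gives $(0,\iota_{h\tau}(B'h^{-1}))\in\partial_\varepsilon\Psi+I_Q$. By \eqref{EqEquivariance} we also have $\iota_{h\tau}(\beta h^{-1})=(j(h,\tau)\tp)^{-1}\zeta$. By \eqref{EqIQ}, for $\theta_0\in\R^{2g}$ the level set $\{B'-\beta=\theta_0\bmod E\}$ is therefore given by
\begin{equation}\label{EqLevelSet}
\big(0,\ (j(h,\tau)\tp)^{-1}\zeta+\iota_{h\tau}(\theta_0h^{-1})\big)\in\partial_\varepsilon\Psi(Q,\tau,0)+I_Q .
\end{equation}
In particular it is complex analytic.

\smallskip
\noindent\emph{Step II: along $K$, the space $I_Q$ is spanned by rational functions of $(Q,\tau)$.}
If $\tau$ is constant on $K$, then at points of $K$ the differential $d\tau$ on $TV^\circ$ is a fixed linear map composed with $ds$. The claim follows in this case.

Suppose that $\tau$ has generic rank $m\ge1$ on $K$. Let $\cK$ be the Zariski closure of $\{(Q,\tau(Q)):Q\in K\}$ in $V^\circ\times\fS$. Since $y(P)$ is generic and $K$ is connected, $y$ is generic outside a meagre subset of $K$. So Lemma~\ref{LemmaAS}(c) gives $\td_K(\tau,s)\ge m+N$. Choose $\dim K-m$ regular functions near $P$ whose differentials on $K$ are generically independent modulo $d\tau$. On $K$ they are algebraically independent over $\C(\tau,s)$. Hence
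\[
\dim\cK\ge\dim K+N.
\]

The function $\Psi(\cdot,\cdot,0)$ vanishes on $\cK$. At points of $\cK$, its differential on $V^\circ\times\fS$ therefore has rank at most
\[
\dim V+N-\dim\cK\le\dim V-\dim K=N+r.
\]
The image of this differential at $(Q,\tau(Q))$ contains $I_Q$, so it equals $I_Q$. This proves the claim. Equality must hold in both estimates, so we also obtain
\begin{equation}\label{EqDimcK}
\dim\cK=\dim K+N.
\end{equation}

\smallskip
\noindent\emph{Step III: the dimension of a level set.}
Choose $Q\in K$ such that $y(Q)$ is generic and $B'-\beta$ has its maximal rank at $Q$. Let $C$ be the germ at $Q$ of the level set. It is a complex manifold by Step I and the constant rank theorem. It suffices to prove that
\begin{equation}\label{EqGoal}
\dim C\le\dim K-(g-r).
\end{equation}
If $\dim C=0$, this is \eqref{EqDimK}. Assume $\dim C>0$.

On $K$ we have $z=x$ and $Sw=\iota_{h\tau}(\theta)$, so $(\tau,\zeta)$ embeds $C$ in $\fH_g\times\C^g$. By \eqref{EqIQ}, \eqref{EqLevelSet} and Step II, the function $\zeta|_C$ lies in an affine subspace of dimension $r$ defined over the field generated by $(Q,\tau)|_C$. Thus
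\[
\td_C(\tau,\zeta,y)\le\td_C(Q,\tau)+r.
\]

If $\tau$ is non-constant on $C$, then Lemma~\ref{LemmaAS}(a) and \eqref{EqDimcK} give
\[
\dim C+N+g\le\dim K+N+r.
\]
If $\tau$ is constant on $C$, then so is $w$. In that case $C$ lies in a fiber of $(z,w,s)$. This fiber is an algebraic set whose germ at $Q$ is contained in $K$. So $\td_C(Q,\tau)\le\dim K$, and Lemma~\ref{LemmaAS}(b) gives
\[
\dim C+g\le\dim K+r.
\]
In both cases \eqref{EqGoal} follows.
\end{proof}

\section{End of proof}\label{SectionEnd}

We shall use the following consequence of the inverse function theorem. If maps $F_n$ converge to $F$ locally in $C^1$, and $F$ is a submersion at a point where it takes the value $v$, then $F_n$ takes the value $v$ near that point for all large $n$.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $P_0$ be as in \S\ref{SubsectionBasePoint}, and take a good pair $(P,h)$ with $P$ close to $P_0$. By Proposition~\ref{PropTransversality} we may move $P$ slightly within $K$ so that $B'-\beta$ is a submersion at $P$. This does not change $E$. By Proposition~\ref{PropOrbit} choose $t_n\to\infty$ and $h_n\to h$ with $\sigma_x\nu(t_nS)h_n\in\Gamma$. Put $\varepsilon_n=1/t_n$ and
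\[
F_n=t_nB_{\varepsilon_n,h_n}-\beta\colon M_{\varepsilon_n,h_n}\to\R^{2g}.
\]
By Lemma~\ref{LemmaCriterion}, any point at which $F_n$ is integral lies on $\gr(\bu)$.

\medskip
\noindent\emph{Case 1: $V$ is exceptional.}
At any point $(z,w,y)$ of $M_{\varepsilon_n,h_n}$ we have $z\in\Gamma\tau$. So $\bu(z,w)$ lies in the same fiber of $\pi$ as $y$. Since $V$ is exceptional, $(z,w,\bu(z,w))\in V$.

\medskip
From now on $V$ is not exceptional. We find points of $V\cap\gr(\bu)$ arbitrarily close to $P$. This proves the theorem, because the points $P_0$ are dense in $V_\cO$ and $V_\cO$ is Zariski dense in $V$.

\medskip
\noindent\emph{Case 2: $r>0$.}
For $h'$ near $h$, the map $B_{0,h'}$ has constant rank $2r$ on $M_{h'}$ near $P$. We can therefore choose real coordinates $(a,b)$ on the manifolds $M_{\varepsilon,h'}$, with $a\in\R^{2r}$, depending analytically on $(\varepsilon,h')$, such that $B_{0,h'}$ depends only on $a$. We arrange that $P=(0,0)$ and $K=\{a=0\}$ in $M_h$. Then
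\[
B_{\varepsilon,h'}(a,b)=B_{0,h'}(a)+\varepsilon D(a,b,\varepsilon,h'),
\]
where $D$ is analytic and $D(0,b,0,h)\equiv B'(b)\bmod E$.

Choose $m_n\in\Z^{2g}$ so that $t_nB_{0,h_n}(0)-m_n$ is bounded. After passing to a subsequence, it converges to some $\theta\in\R^{2g}$. The rescaled maps $(\alpha,b)\mapsto F_n(\varepsilon_n\alpha,b)-m_n$ then converge locally in $C^1$ to
\[
F(\alpha,b)=\theta+dB_{0,h}(\alpha)+D(0,b,0,h)-\beta(0,b).
\]
Here $\alpha$ ranges over all of $\R^{2r}$, and $dB_{0,h}$ maps $\R^{2r}$ onto $E$.

For $b$ in a small ball, $F$ is a submersion by the choice of $P$. Its image is thus open, and it is invariant under translation by $E$. Since $E+\Z^{2g}$ is dense, the image contains a point of $\Z^{2g}$. So $F_n$ takes an integral value near $P$ for large $n$.

\medskip
\noindent\emph{Case 3: $r=0$.}
By Proposition~\ref{PropRankZero} and (P3), $w$ is real on $V_\cO$ near $P_0$. So it is locally constant on the fibers of $z$ over real points. By the identity theorem, $w=f(z)$ near $P_0$ for a holomorphic function $f$ on $W_0$ that is real on $\cO$. Put
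\[
f'=-S\,df_x(S^{-1})\in\R^g,\qquad\xi=(f(x)\tp,f'^{\,\intercal}).
\]
On $M_{\varepsilon,h'}$ we have $z=x-\varepsilon S^{-1}+O(\varepsilon^2)$. With $t=1/\varepsilon$ this gives
\[
(h'\tau+tS)w=(h'\tau)f(x)+tSf(x)+f'+O(\varepsilon).
\]
The error term is holomorphic, so the estimate also holds in $C^1$. Hence
\[
F_n=\xi\,\nu(t_nS)h_n-\beta+O(\varepsilon_n).
\]
The same expansion shows that $B'$ is constant. Since $E=0$ and $K=M_h$, the map $\beta\colon M_h\to\R^{2g}$ is a submersion at $P$.

By (P2), $f(x)\notin x\Q^g+\Q^g$. So Proposition~\ref{PropOrbit} lets us choose $t_n$, $h_n$ and $m_n\in\Z^{2g}$ such that, in addition, $\xi\nu(t_nS)h_n-m_n\to\beta(P)$. Then $F_n-m_n$ converges in $C^1$ to $\beta(P)-\beta$. It therefore has a zero near $P$ for large $n$.
\end{proof}

\section{Zariski density in the dominant case}\label{SectionDominant}

When $V$ is exceptional, the equations determine $z$ and leave no parameter with which to move $y$. If the base is all of $\fS$, we can instead approach a rational point and vary the direction of approach.

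\begin{proof}[Proof of Theorem~\ref{ThmDominant}]
The variety $V$ is broad and its base is real and positive. By Theorem~\ref{ThmMain} we may assume that $V=Z\times_{\A_g}\fA_g$, with $Z\to\fS$ dominant and generically finite. If the second alternative of (P3) occurs, then $r=0$ and Case 3 above applies unchanged. It gives solutions near every point of an open subset of $V_\cO$, and we are done.

Suppose then that $\im w\not\equiv0$ on $V_\cO$, and that $V\cap\gr(\bu)$ lies in a proper Zariski closed subset $D\subset V$. Choose a rational matrix $x\in\fS$ and a point of $Z$ above it such that $Z\to\fS$ is \'etale there, $w$ is not real there, and $D$ does not contain the fiber. Near this point, $w$ and a lift $\tau$ of $s$ are holomorphic functions of $z$. Denote their values at $x$ by $w_x$ and $\tau_x$.

\smallskip
\noindent\emph{Step I: a family of solutions.}
Put $\gamma(R)=\sigma_x\nu(R)\sigma_x^{-1}$. Then $j(\gamma(R),\tau)\tp=1+(x-\tau)R$, and $z=\gamma(R)\tau$ is equivalent to
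\begin{equation}\label{EqCusp}
(x-z)^{-1}-(x-\tau)^{-1}=R.
\end{equation}
For complex $(\varepsilon,R)$ near $(0,1_g)$, the equation
\[
z=x-\varepsilon\big(R+\varepsilon(x-\tau(z))^{-1}\big)^{-1}
\]
has a holomorphic solution $z(\varepsilon,R)$ with $z(0,R)=x$. It satisfies \eqref{EqCusp} with $R/\varepsilon$ in place of $R$.

Let $\alpha\colon\fS\to\C^{2g}$ be the $\C$-linear map given on real $R$ by $\alpha(R)=\beta(\tau_x,(x-\tau_x)Rw_x)$. By linearity,
\begin{equation}\label{EqAlpha}
\iota_{\tau_x}\alpha(R)=(x-\tau_x)Rw_x\qquad\text{for all }R\in\fS.
\end{equation}
Evaluate $w$ and $\tau$ at $z(\varepsilon,R)$. By \eqref{EqAlpha}, the function
\[
\zeta^\flat(\varepsilon,R)=w+\varepsilon^{-1}\big((x-\tau)Rw-\iota_\tau\alpha(R)\big)
\]
is holomorphic at $\varepsilon=0$.

If $R$ is rational, there is $n_0\ge1$ such that $\gamma(nR)\in\Gamma$ whenever $n_0\mid n$. For large such $n$ and $\varepsilon=1/n$ we obtain a point of $V\cap\gr(\bu)$. Therefore
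\begin{equation}\label{EqInD}
\big(z,\ w,\ \bu(\tau,\zeta^\flat+\iota_\tau(n\alpha(R)))\big)\in D.
\end{equation}
Let $\mathbb T_R$ be the closure of $n_0\Z\,\alpha(R)$ in $\R^{2g}/\Z^{2g}$. Each of its points is a limit of $n\alpha(R)$ along some sequence $n\to\infty$.

\smallskip
\noindent\emph{Step II: the case where $s$ is constant on $Z$.}
Here $A_{\tau_x}$ is Hodge generic, hence simple. Choose $i$ such that the $i$-th coordinate $w_i$ of $w_x$ is not real, and let $e_i$ be the $i$-th basis vector.

Suppose that $\alpha(R)$ is rational for every rational $R$. Taking $R=e_ie_i\tp$ shows that $w_i(x-\tau_x)e_i$ lies in the $\Q$-span of the period lattice. So does $(x-\tau_x)e_i$. Then $A_{\tau_x}$ contains an elliptic curve, which is impossible as $g\ge2$.

So $\mathbb T_R$ is infinite for some rational $R$, and by linearity we may take $R$ near $1_g$. Letting $n\to\infty$ in \eqref{EqInD}, we see that the fiber of $D$ contains a translate of $\mathbb T_R$. An infinite subgroup of a simple abelian variety is Zariski dense. This contradicts the choice of $x$.

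\smallskip
\noindent\emph{Step III: analytic continuation.}
Assume now that $s$ is non-constant on $Z$. We claim that
\begin{equation}\label{EqFlatInD}
(z,w,\bu(\tau,\zeta^\flat))\in D
\end{equation}
for all $(\varepsilon,R)$ in a small polydisc around $(0,1_g)$.

Fix a rational $R$, and let $\varphi$ be one of the local equations of $D$ near $(x,w_x,\bu(\tau_x,\zeta^\flat(0,R)))$. For small $\theta\in\operatorname{Lie}\mathbb T_R$ put
\[
H(\varepsilon,\theta)=\varphi\big(z,w,\bu(\tau,\zeta^\flat+\iota_\tau\theta)\big).
\]
If $H\not\equiv0$, write $H=\varepsilon^mH_1$ with $H_1(0,\cdot)\not\equiv0$. By \eqref{EqInD}, every point $(0,\theta)$ is a limit of zeros $(1/n,\theta_n)$ of $H_1$, which is a contradiction. So $H\equiv0$, and \eqref{EqFlatInD} holds for this $R$ and all $\varepsilon$. The claim follows by continuity and the identity theorem in $R$.

For fixed $\varepsilon\ne0$, the map $R\mapsto z(\varepsilon,R)$ is injective by \eqref{EqCusp}, hence open. So \eqref{EqFlatInD} holds on a non-empty open subset of $Z$, where
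\begin{equation}\label{EqFlatFormula}
\zeta^\flat=(x-\tau)(x-z)^{-1}w-\iota_\tau\alpha\big((x-z)^{-1}-(x-\tau)^{-1}\big).
\end{equation}

\smallskip
\noindent\emph{Step IV: Ax--Schanuel.}
Choose a point of this open set at which $s$ is Hodge generic and over which $D$ does not contain the fiber. Choose an irreducible algebraic curve $Z_1\subseteq Z$, smooth at this point, on which $s$ is non-constant. Let $C$ be the image of its germ under $(\tau,\zeta^\flat)$.

The part of $D$ above $Z_1$ has dimension at most $g$, and $\zeta^\flat$ is a rational function of $(z,w,\tau)$. So $\td_C(\tau,\zeta,y)\le N+g$. By Lemma~\ref{LemmaAS}(a), $y$ is torsion at every Hodge generic point of a small representative of $C$. There are uncountably many such points. Hence $\zeta^\flat=\tau p+q$ on $C$ for some $p,q\in\Q^g$.

By Lemma~\ref{LemmaAS}(c), the $N$ entries of $\tau$ are algebraically independent over $\C(Z_1)$. So the relation $\zeta^\flat=\tau p+q$ is an identity in the variable $\tau$. By \eqref{EqFlatFormula}, the function $\iota_\tau\alpha((x-\tau)^{-1})$ is then a polynomial in $\tau$. Write $\alpha=(\alpha_1\tp,\alpha_2\tp)$ and $T=x-\tau$. This function equals
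\[
-T\alpha_1(T^{-1})+(x\alpha_1+\alpha_2)(T^{-1}).
\]
The two terms are homogeneous in $T$, of degrees $0$ and $-1$. So the first is constant and the second vanishes. That is, $\alpha_1(R)=R\,\alpha_1(1_g)$ and $\alpha_2=-x\alpha_1$. Now \eqref{EqAlpha} gives $w_x=-\alpha_1(1_g)$, which is real. This contradicts the choice of $x$.
\end{proof}

\end{document}
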